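\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{agreement}[theorem]{Agreement}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Variance stopping: an elementary proof]{Variance stopping with linear diffusions:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gad and Matom\"aki that the variance of a stopped, sufficiently transient linear diffusion is maximized by a mixture of two exit times. The proof consists of one pointwise inequality and the sign change of one monotone function of a real variable. Neither game theory nor the general theory of optimal stopping is needed. All parts of the theorem are recovered, and both exit intervals are identified. An example shows the method at work.
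\end{abstract}
\maketitle

\section{Introduction}

The reward in a classical stopping problem is linear in the law of the stopped process, and for a linear diffusion $X$ one expects an exit time from an interval to be optimal. This linearity is lost in the \emph{variance problem}
\begin{align}\label{eq prob}
V(x):=\sup_{\tau\in\T}\Var_x\{X_\tau\},
\end{align}
where $\T$ consists of the randomized stopping times. Gad and Matom\"aki \cite{GM} showed that one exit time may fail to solve \eqref{eq prob}, but that under a transience condition a coin toss between two exit times always does.

Their proof treats \eqref{eq prob} as a zero-sum game with payoff $\E_x\{(X_\tau-c)^2\}$. A theorem of Lamberton and Zervos \cite{LZ} reduces the stopping times to exit times, and both strategy sets are then truncated to compact sets. The theory of convex games supplies a saddle point, whose essential strategies are analysed, and finally the truncation is removed.

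Two observations allow us to dispense with these steps. Let the lower end point be $0$, let $S$ be the scale function with $S(0)=0$, and consider the maximizers of the ratio $(z^2-2cz)/S(z)$. The first observation is that $z/S(z)$, evaluated at a maximizer, is monotone in $c$. Hence the right $c$ is found at a sign change, and the two sides of the sign change give two maximizers $u\le v$. The second observation is that $u$ is useful even if it lies \emph{below} the starting point. It then serves as a lower boundary instead of an upper one, and the required inequality for the mean is automatic, since every maximizer exceeds $2c$. This is the case in which \cite{GM} relies on the abstract stopping set of an auxiliary problem.

Several ingredients come from earlier work. Comparing the variance with $\E_x\{(X_\tau-c)^2\}$ and matching $c$ with the mean is the verification idea of Pedersen \cite{Ped}, who introduced the problem; see Buonaguidi \cite{Buo} for a constrained variant. Randomization was brought into the problem by Gad and Pedersen \cite{GP}, for geometric L\'evy processes. Bounding a reward by maximizing a ratio is the method of Beibel and Lerche \cite{BL}. Our ratio and the resulting upper bound appear in \cite[Lemma 4.1]{GM}, and ties between maximizers are used in the algorithm and the last example of that paper. Its authors also mention, without carrying it out, that a proof by verification is possible. In a broader setting, Henderson, Hobson and Zeng \cite{HHZ} obtain every attainable law from a general mixture of exit times, and Ankirchner et al.\ \cite{AKKK} reduce problems with a constraint on the expected stopping time to three-point laws. We do not use any of these results without proof.

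Section \ref{sec setting} fixes the assumptions and Section \ref{sec results} states the theorems. The main theorem is proved in Section \ref{sec proof}, and its two companions in Section \ref{sec cases}. Section \ref{sec examples} gives a solution algorithm and an example.

\section{Setting and problem formulation}\label{sec setting}

We work in the setting of \cite{GM}.

\begin{agreement}\label{def X}
Throughout, $X$ is a regular linear diffusion on $\I=(\alpha,\beta)\subseteq\R$, with no killing inside $\I$, started at a fixed $x\in\I$. If $X$ reaches an end point, it keeps that value from then on. The scale function $S$ is continuous and strictly increasing, and $S(\alpha)$, $S(\beta)$ denote its limits. We put $X_\infty:=\limsup_{t\to\infty}X_t$.
\end{agreement}

\begin{definition}
Let $U$ be uniform on $[0,1]$ and independent of $X$. The class $\T$ of \emph{randomized stopping times} consists of the $[0,\infty]$-valued stopping times of the filtration $\sigma\{U,(X_s)_{s\le t}\}$. For $p\in[0,1]$ let $\xi_p$ be the indicator of $\{U<p\}$. The \emph{mixture} $\xi_p\tau_1+(1-\xi_p)\tau_2$ equals $\tau_1$ if $U<p$ and $\tau_2$ otherwise. Exit times are written $\tau_{(a,b)}:=\inf\{t\ge0\mid X_t\notin(a,b)\}$.
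\end{definition}

\subsection{Scale function and exit times}

We use two textbook facts about diffusions (see \cite[Section VII.3]{RY}): $S(X_t)$ is a continuous local martingale, and $X$ leaves each compact subinterval of $\I$ almost surely. They enter through the following standard lemma.

\begin{lemma}\label{lemma scale}
Let $\alpha>-\infty$ and $S(\alpha)=0$.
\begin{enumerate}[(A)]
\item For every $\tau\in\T$ we have $\E_x\{S(X_\tau)\}\le S(x)$.
\item Let $\tau=\tau_{(a,b)}$, where $\alpha\le a<x\le b\le\beta$ and $S(b)<\infty$. Then $X_\tau\in\{a,b\}$ a.s.\ and $\E_x\{S(X_\tau)\}=S(x)$. In particular, if $a=\alpha$, then $\p_x(X_\tau=b)=S(x)/S(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The local martingale $S(X_t)$ is non-negative, and adding the independent variable $U$ to the filtration preserves the local martingale property. So it is a convergent supermartingale, and optional sampling gives (A). Thus $X_t$ converges too, and the limit is an end point because the path stays in no compact subinterval of $\I$. Hence in (B) we have $X_\tau\in\{a,b\}$ even when $\tau=\infty$. Lastly, $S(X_{t\wedge\tau})$ is a bounded martingale.
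\end{proof}

\subsection{Assumptions}

There are three cases, according to which end points are attractive, that is, have finite scale.

\begin{assumption}\label{as1}
One of the following holds.
\begin{enumerate}[(I)]
\item $\alpha>-\infty$, $S(\alpha)=0$, $S(\beta)=\infty$, and $b^2/S(b)\to0$ as $b\to\beta$.
\item $\beta<\infty$, $S(\beta)<\infty$, $S(\alpha)=-\infty$, and $a^2/S(a)\to0$ as $a\to\alpha$.
\item $-\infty<\alpha<\beta<\infty$, $S(\alpha)=0$, and $S(\beta)<\infty$.
\end{enumerate}
\end{assumption}

By Lemma \ref{lemma scale}(B), the limit in (I) is equivalent to $b^2\,\p_x(X\text{ hits }b)\to0$, which is the form used in \cite{GM}. The same goes for (II). The next assumption is needed only for part (B) of the theorems.

\begin{assumption}\label{as2}
\begin{enumerate}[(I)]
\item Let $Z(c)$ be the set of maximizers of $z\mapsto\frac{z^2-\alpha^2-2c(z-\alpha)}{S(z)}$. Whenever $c\in\I$ and $Z(c)$ has at least two points, its infimum $z_i$ and supremum $z_s$ satisfy
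\[\E_{z_i}\{X_{\tau_{(\alpha,z_s)}}\}>c.\]
\item Let $Y(c)$ be the set of maximizers of $y\mapsto\frac{y^2-\beta^2-2c(y-\beta)}{S(\beta)-S(y)}$. Whenever $c\in\I$ and $Y(c)$ has at least two points, its infimum $y_i$ and supremum $y_s$ satisfy
\[\E_{y_s}\{X_{\tau_{(y_i,\beta)}}\}<c.\]
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem sign}
Condition (II) is the mirror image of (I). In \cite[Assumption 2.11(II)]{GM} it appears with ``$>$''. This is a misprint: the proof there is by reflection, and Subsection \ref{subsec random} shows that Theorem \ref{theo II}(B) fails with the printed sign.
\end{remark}

\section{Results}\label{sec results}

The following are Theorems 3.1, 3.3 and 3.5 of \cite{GM}. The first is the main theorem.

\subsection{Case (I): only $\alpha$ is attractive}

\begin{theorem}\label{theo main}
Under Assumption \ref{as1}(I) the value $V(x)$ is finite, and the following hold.
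\begin{enumerate}[(A)]
\item For some $a^*\in[\alpha,x]$, $b^*,z^*\in[x,\beta)$ and $p\in[0,1]$, the mixture $\xi_p\tau_{(a^*,b^*)}+(1-\xi_p)\tau_{(\alpha,z^*)}$ is optimal.
\item If Assumption \ref{as2}(I) holds, then for some $z_1^*,z_2^*\in[x,\beta)$ and $p\in[0,1]$, the mixture $\xi_p\tau_{(\alpha,z_1^*)}+(1-\xi_p)\tau_{(\alpha,z_2^*)}$ is optimal.
\item If $S$ is differentiable and $\frac{S'(z)}{S(z)}(z-\alpha)$ is non-decreasing, then
\begin{align}\label{eq z}
\frac{S(z)-S(x)}{\frac12S(z)-S(x)}=\frac{S'(z)}{S(z)}(z-\alpha)
\end{align}
has exactly one root $z^*$ in $(x,\beta)$, the time $\tau_{(\alpha,z^*)}$ is optimal, and
\[V(x)=(z^*-\alpha)^2\frac{S(x)}{S(z^*)}\Big(1-\frac{S(x)}{S(z^*)}\Big).\]
\end{enumerate}
\end{theorem}

The proof shows slightly more: in (A) one can take $a^*=\alpha$ or $b^*=z^*$, so that the optimally stopped process has at most three values.

\subsection{Case (II): only $\beta$ is attractive}

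\begin{theorem}\label{theo II}
Under Assumption \ref{as1}(II) the value $V(x)$ is finite, and the following hold.
\begin{enumerate}[(A)]
\item For some $a^*,y^*\in(\alpha,x]$ and $b^*\in[x,\beta]$, a mixture of $\tau_{(a^*,b^*)}$ and $\tau_{(y^*,\beta)}$ is optimal.
\item If Assumption \ref{as2}(II) holds, then for some $y_1^*,y_2^*\in(\alpha,x]$, a mixture of $\tau_{(y_1^*,\beta)}$ and $\tau_{(y_2^*,\beta)}$ is optimal.
\item If $S$ is differentiable and $\frac{S'(y)}{S(\beta)-S(y)}(\beta-y)$ is non-increasing, then
\begin{align}\label{eq y}
\frac{S(x)-S(y)}{S(x)-\frac12S(y)-\frac12S(\beta)}=\frac{S'(y)}{S(\beta)-S(y)}(\beta-y)
\end{align}
has exactly one root $y^*$ in $(\alpha,x)$, the time $\tau_{(y^*,\beta)}$ is optimal, and
\[V(x)=(\beta-y^*)^2\,\frac{(S(\beta)-S(x))(S(x)-S(y^*))}{(S(\beta)-S(y^*))^2}.\]
\end{enumerate}
\end{theorem}

\subsection{Case (III): both end points are attractive}

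Here both end points are allowed as stopping boundaries. Accordingly, the maximizers in Assumption \ref{as2} are taken over $(\alpha,\beta]$ and $[\alpha,\beta)$, respectively.

\begin{theorem}\label{theo III}
Let Assumption \ref{as1}(III) hold.
\begin{enumerate}[(I)]
\item If $\E_x\{X_{\tau_{(\alpha,\beta)}}\}\le\frac12(\alpha+\beta)$, the conclusions of Theorem \ref{theo main} hold, except that \eqref{eq z} may have no root, in which case $z^*=\beta$.
\item If $\E_x\{X_{\tau_{(\alpha,\beta)}}\}>\frac12(\alpha+\beta)$, the conclusions of Theorem \ref{theo II} hold, except that \eqref{eq y} may have no root, in which case $y^*=\alpha$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{theo main} (Case (I))}\label{sec proof}

Subtracting $\alpha$ from $X$ and from $c$ affects neither the variance nor the assumptions, so let $\alpha=0$. For $z\in(0,\beta)$ put
\[r_c(z):=\frac{z^2-2cz}{S(z)},\qquad \mu(z):=\frac{z}{S(z)}\,S(x).\]
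Then $Z(c)$ is the set of maximizers of $r_c$. For $z\ge x$, Lemma \ref{lemma scale}(B) shows that $\mu(z)$ is the mean of $X_{\tau_{(0,z)}}$. Both $r_c(z)$ and $\mu(z)$ tend to $0$ as $z\to\beta$.

For $0<c<\beta/2$ the continuous function $r_c$ is positive exactly on $(2c,\beta)$. Hence $Z(c)$ is a non-empty compact subset of $(2c,\beta)$.

\subsection{Preliminaries --- choosing the constant $c$}

\begin{lemma}\label{lemma c}
There are $c^*\in(0,\beta/2)$ and $u,v\in Z(c^*)$, possibly equal, such that $\mu(v)\le c^*\le\mu(u)$.
\end{lemma}

\begin{proof}
Pick $z_c\in Z(c)$ for each $c\in(0,\beta/2)$. If $c<d$, maximality gives
\[2(d-c)\frac{z_c}{S(z_c)}=r_c(z_c)-r_d(z_c)\ge r_c(z_d)-r_d(z_d)=2(d-c)\frac{z_d}{S(z_d)}.\]
So $\mu(z_c)$ is positive and non-increasing in $c$. Therefore $\mu(z_c)-c$ is strictly decreasing, and it is positive for small $c$. It becomes negative as $c\to\beta/2$, since then $z_c>2c$ tends to $\beta$ and $\mu(z_c)\to0$. Let $c^*\in(0,\beta/2)$ be the point where the sign changes.

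For $c$ near $c^*$, both $z_c$ and $\mu(z_c)$ are bounded away from $0$, so $z_c$ stays in a compact subset of $(0,\beta)$. Let $u$ and $v$ be limit points of $z_c$ as $c\uparrow c^*$ and as $c\downarrow c^*$, respectively. Then $\mu(v)\le c^*\le\mu(u)$ by continuity. Passing to the limit in $r_c(z_c)\ge r_c(z)$, for each fixed $z$, shows that $u,v\in Z(c^*)$.
\end{proof}

\subsection{Proving the main theorem}\label{subsec main}

Fix $c=c^*$, $u$ and $v$ as in Lemma \ref{lemma c}, and let $\lambda:=\max r_c>0$. Notice that $v>x$, because $vS(x)/S(v)\le c<v$.

\begin{proof}[Proof of (A)]
By the definition of $\lambda$,
\begin{align}\label{eq point}
(z-c)^2\le c^2+\lambda S(z),\quad\text{with equality exactly on }\{0\}\cup Z(c).
\end{align}
With Lemma \ref{lemma scale}(A) this gives, for every $\tau\in\T$,
\begin{align}\label{eq chain}
\Var_x\{X_\tau\}\le\E_x\{(X_\tau-c)^2\}\le c^2+\lambda\E_x\{S(X_\tau)\}\le c^2+\lambda S(x).
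\end{align}
In particular $V(x)<\infty$. To attain this bound, let
\[\sigma:=\begin{cases}\tau_{(0,u)},&u\ge x,\\ \tau_{(u,v)},&u<x.\end{cases}\]
The mean of $X_\sigma$ is at least $c$: in the first case it is $\mu(u)$, and in the second case $X_\sigma\ge u>2c$. The mean of $X_{\tau_{(0,v)}}$ is $\mu(v)\le c$. So there is $p\in[0,1]$ for which
\[\tau^*:=\xi_p\sigma+(1-\xi_p)\tau_{(0,v)}\]
satisfies $\E_x\{X_{\tau^*}\}=c$. By Lemma \ref{lemma scale}(B) we also have $X_{\tau^*}\in\{0,u,v\}$ and $\E_x\{S(X_{\tau^*})\}=S(x)$. These three properties turn the three inequalities in \eqref{eq chain} into equalities, so $\tau^*$ is optimal.
\end{proof}

\begin{proof}[Proof of (B)]
It suffices to exclude $u<x$. In that case the extreme points of $Z(c)$ satisfy $z_i\le u<x<v\le z_s$. Since $z/S(z)=\lambda/(z-2c)$ on $Z(c)$, we get
\[\E_{z_i}\{X_{\tau_{(0,z_s)}}\}=\frac{\lambda S(z_i)}{z_s-2c}<\frac{\lambda S(x)}{v-2c}=\mu(v)\le c,\]
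which contradicts Assumption \ref{as2}(I).
\end{proof}

\begin{proof}[Proof of (C)]
Write \eqref{eq z} as $L(z)=R(z)$, where $R(z)=zS'(z)/S(z)$ is non-negative and non-decreasing. On $(2c,\beta)$ the function
\begin{align}\label{eq der}
\frac{z\,r_c'(z)}{r_c(z)}=\frac{z-c}{\frac12z-c}-R(z)
\end{align}
is strictly decreasing, and it vanishes at $u$ and $v$. Hence $u=v=:z^*>x$, so that $\tau^*=\tau_{(0,z^*)}$ and $c=\mu(z^*)$. Inserting this $c$ into \eqref{eq der} at $z=z^*$ gives $L(z^*)=R(z^*)$. There is no other root in $(x,\beta)$, because $L$ is negative where $S(x)<S(z)<2S(x)$ and strictly decreasing where $S(z)>2S(x)$. Finally, $X_{\tau^*}$ equals $z^*$ with probability $S(x)/S(z^*)$ and $0$ otherwise, which gives the value.
\end{proof}

\section{Proofs of Cases (II) and (III)}\label{sec cases}

\subsection{Proof of Theorem \ref{theo II} --- Case (II)}

The diffusion $-X$ on $(-\beta,-\alpha)$ has the scale function $z\mapsto S(\beta)-S(-z)$ and belongs to Case (I). It has the same stopping times and variances as $X$. Replacing $x$, $z$, $c$ by $-x$, $-y$, $-c$ turns Assumption \ref{as2}(I) and Theorem \ref{theo main} for $-X$ into Assumption \ref{as2}(II) and Theorem \ref{theo II} for $X$.\qed

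\subsection{Proof of Theorem \ref{theo III} --- Case (III)}

The same reflection reduces (II) to (I). With $\alpha=0$, the hypothesis of (I) says that $2S(x)\le S(\beta)$.

If $2S(x)=S(\beta)$, then $\tau_{(0,\beta)}$ gives the variance $\beta^2/4$, the largest possible on $[0,\beta]$. Moreover $L<0\le R$ on $(x,\beta)$ in part (C), so there is no root, and all claims hold.

Let $2S(x)<S(\beta)$, and repeat Section \ref{sec proof} on $(0,\beta]$. The maximizers and their limit points now exist because $[\varepsilon,\beta]$ is compact for $\varepsilon>0$. The sign change in Lemma \ref{lemma c} still occurs, because $\mu(z_c)\to\mu(\beta)<\beta/2$ as $c\to\beta/2$. The proofs of (A) and (B) are unchanged.

In (C), the strict decrease of \eqref{eq der} again leaves a single maximizer $z^*$, so $\tau^*=\tau_{(0,z^*)}$ and $c=\mu(z^*)$. If $z^*<\beta$, it is the unique root of \eqref{eq z}, as before. If $z^*=\beta$, then \eqref{eq der} is positive on all of $(2c,\beta)$. Hence, whenever $2S(x)<S(z)<S(\beta)$,
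\[R(z)\le R(\beta-)\le\frac{\beta-c}{\frac12\beta-c}=L(\beta)<L(z).\]
As $L<0$ where $S(x)<S(z)<2S(x)$, equation \eqref{eq z} has no root in $(x,\beta)$.\qed

\section{Examples}\label{sec examples}

\subsection{Solution algorithm}

Consider Case (I) with $\alpha=0$. The bound \eqref{eq chain} holds for every $c\in(0,\beta/2)$, with $\lambda=\max r_c$, and it is attained for $c=c^*$. Thus
\[V(x)=\min_{0<c<\beta/2}\Big\{c^2+S(x)\max_z r_c(z)\Big\}.\]
The function in braces is strictly convex, since a maximum of affine functions is convex. Also, $\mu(z)=\lambda S(x)/(z-2c)$ decreases on $Z(c)$. The solution can therefore be found as follows.
\begin{enumerate}[Step 1.]
\item Let $c$ be the unique minimizer above.
\item Take $u=\min Z(c)$ and $v=\max Z(c)$.
\item Mix $\tau_{(0,v)}$ with $\tau_{(0,u)}$ if $u\ge x$, and with $\tau_{(u,v)}$ if $u<x$, so that the mean is $c$.
\end{enumerate}

\subsection{A randomized solution}\label{subsec random}

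This example is in the spirit of \cite[Subsection 7.4]{GM}. Let $\I=(0,\infty)$, and let $S(z)=7z-18$ on $[3,6]$ and $S(z)=z^3/9$ elsewhere. Then Case (I) holds, and
\[S(z)-(z^2-2z)=\begin{cases}(z-3)(6-z),&z\in[3,6],\\ \frac19z(z-3)(z-6),&z\notin[3,6].\end{cases}\]
For $c=1$ we thus have $\lambda=1$ and $Z(1)=\{3,6\}$, with $\mu(3)=S(x)$ and $\mu(6)=S(x)/4$. By Subsection \ref{subsec main}, $V(x)=1+S(x)$ whenever $1\le S(x)\le4$. In particular, for $3<x<22/7$ an optimal stopping time is
\[\xi_p\tau_{(3,6)}+(1-\xi_p)\tau_{(0,6)},\qquad p=\frac{22-7x}{18-3x}.\]
For these $x$ no mixture of times $\tau_{(0,z)}$, $z\ge x$, is optimal. Indeed, equality in \eqref{eq chain} requires $X_\tau\in\{0,3,6\}$ and mean $1$. The first requirement leaves only $z=6$, and then the mean is $S(x)/4<1$.

Lastly, we justify Remark \ref{rem sign}. Suppose that $z<z'$ both lie in some $Z(c)$. By \eqref{eq point}, the line $w\mapsto(w-2c)/\lambda$ lies below $S(w)/w$ and touches it at $z$ and $z'$. Neither point is in $(3,6)$, where $S(w)/w$ is strictly concave. So the line is a secant of $w^2/9$, and $S(w)/w>w^2/9$ on $(z,z')$. This forces $z=3$, $z'=6$ and $c=1$. At this only tie, $\E_3\{X_{\tau_{(0,6)}}\}=3/4<1$. Hence $-X$ satisfies Assumption \ref{as2}(II) with ``$>$'' in place of ``$<$'', while the conclusion of Theorem \ref{theo II}(B) fails for it.

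\end{document}
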